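# The Exact Many-Copy Overhead of Virtual Channel Programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** The output statistics of any $d$-dimensional channel can be recovered from $k$ copies of its Choi state by sampling physical processors with signed weights. Beyond one copy, the least sampling overhead has been known only to first order in $1/k$ at fixed $d$. We determine it exactly once $k$ exceeds a fixed polynomial in $d$, and for qubits from $k=10$. It equals $2/\widehat F_k-1$, where $\widehat F_k$ is the fidelity of standard port-based teleportation plus an explicit binomial correction. Arbitrary channels then cost no more than unitary ones, and every reconstruction by port selection is strictly suboptimal. We also give bounds that are uniform in $d$ and find the limiting overhead when $k$ is proportional to $d^2$. Finally, we show that correlated memories reduce the excess overhead to order $1/k^2$, and we obtain the sharp constant in every dimension.

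*Introduction.*—No finite program register lets a fixed processor apply every unitary exactly [1]. Expectation values can still be reproduced exactly if the processor is drawn at random and its outcomes are reweighted with signs. The price is the total weight, whose square sets the number of trials [2].

Jing, Guo, Yao and Wang [3] introduced the least weight $\nu_k$ that recovers every $d$-dimensional channel from $k$ copies of its Choi state. They proved $\nu_1=2d^2-3+2/d^2$ and, at fixed $d$,
$$\nu_k=1+\frac{d^2-1}{2k}+o(1/k).$$
They studied finite $k\ge2$ numerically, made no claim uniform in $d$, and asked whether correlated memories help.

The best protocol we know of is due to Raj, Studziński and Strelchuk [4]. They isolate the noise of port-based teleportation (PBT) [5] with a three-port exclusion measurement and subtract it. This costs $2/F_k-1$, where $F_k$ is the standard PBT fidelity, and it is optimal among protocols that only select a port. A cost of the form $2/F-1$ appeared earlier for virtual unitary inversion [6]. Neither result determines the optimum over all retrievers.

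This Letter finds that optimum and treats the two other open regimes (Table I). Complete proofs are in the Supplemental Material.

**Table I.** Overhead for programming all $d$-dimensional channels, with $u=(d^2-1)/k$.

| Regime | Earlier work | This work |
|---|---|---|
| Finite $k$ | $\nu_k\le 2/F_k-1$ [4] | $\nu_k=2/\widehat F_k-1$ for $k\ge C_0d^7$ |
| Remainder after $1+u/2$ | $o(1/k)$ at fixed $d$ [3] | at most $4u^2$ for all $d$ and $k\ge3$ |
| $d\to\infty$ at fixed $u$ | not covered by [3] | $2/g(u)^2-1$ |
| Correlated memory | open in [3] | $1+2\ell_d/(dk^2)+o(k^{-2})$ |

*Exact virtual programming.*—Let $\pi_{\mathcal E}$ be the normalized Choi state of a channel $\mathcal E$ on $\mathbb C^d$, with $d\ge2$. The overhead $\nu_k$ is the minimum of $p_++p_-$ over $p_\pm\ge0$ and channels $\mathcal Q_\pm$ such that
$$(p_+\mathcal Q_+-p_-\mathcal Q_-)(\rho\otimes\pi_{\mathcal E}^{\otimes k})=\mathcal E(\rho)\quad\text{for all }\rho\text{ and all }\mathcal E.\tag{1}$$
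This agrees with the diamond-norm definition of Ref. [3], by Ref. [2]. Taking traces gives $p_+-p_-=1$.

For a Young diagram $\lambda$ with at most $d$ rows, let $m_\lambda$ and $d_\lambda$ be the dimensions of the associated representations of $U(d)$ and of the symmetric group. Put $p_\lambda=m_\lambda d_\lambda/d^{|\lambda|}$ and
$$F_k=\frac1{d^2}\sum_{\alpha\vdash k-1}\Big(\sum_{\lambda=\alpha+\square}\sqrt{p_\lambda}\Big)^2,\qquad q_k=\Pr[\mathrm{Bin}(k,1/d)<d],\qquad \widehat F_k=F_k+\frac{q_k}{d^2}.\tag{2}$$

*Universal many-copy optimum.*—Our main result is a closed formula.

**Theorem 1.** *There is an absolute constant $C_0$ such that, for every $d\ge3$ and $k\ge C_0d^7$,*
$$\nu_k=\frac{2}{F_k+q_k/d^2}-1.\tag{3}$$
*For $d=2$, Eq. (3) holds for every $k\ge10$. For all $k$ and $d$, its right-hand side is a lower bound on the overhead, even if only unitary targets are required.*

*Construction and optimality.* The number $\widehat F_k$ is the best fidelity with which a physical processor retrieves a random unitary from $k$ Choi states [3,7]. Hence $p_+\ge1/\widehat F_k$, which is the lower bound.

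To attain it, the positive branch must be an optimal unitary learner. We build one by running PBT and, when the PBT measurement is inconclusive, applying a generalized universal NOT [8] to all output ports. On a nonunitary target this produces an error that is nonlinear in $\mathcal E$. The negative branch must cancel the error exactly and at no extra weight.

Two steps make this possible. A Chebyshev filter lowers the degree of the error to about $\sqrt k\ln k$, which lets us represent it by an exponentially small operator supported off the symmetric subspace of the programs. A rigidity lemma then supplies enough positivity on that same subspace to absorb it.

Since $q_k>0$, Eq. (3) lies strictly below the port-selection optimum of Ref. [4]. The gap is exponentially small in $k$, so that simpler protocol is optimal to every order in $1/k$.

Some threshold is necessary, because Eq. (3) would give $d^2-1$ at $k=1$. At $(d,k)=(2,5)$, outside our proved range, $\widehat F_5=\frac12+(\sqrt6+\sqrt{10})/16$. The formula then evaluates to $1.3509\ldots$, which is the numerical value reported in Ref. [3].

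*Dimension-uniform trade-off.*—Below the threshold we still have, for $k\ge3$,
$$2/\widehat F_k-1\le\nu_k\le2/F_k-1,\tag{4}$$
where the upper bound is that of Ref. [4]. The two fidelities differ by at most $1/d^2$. This is enough to control the overhead when $k$ and $d$ both vary.

**Theorem 2.** *Let $u=(d^2-1)/k$. For all $d\ge2$ and $k\ge3$,*
$$\Big|\nu_k-1-\frac u2\Big|\le4u^2,\qquad \frac{2d^2}{k+1}-1\le\nu_k\le1+2u.$$
*If $d,k\to\infty$ with $u\to u_0\in(0,\infty)$, then $\nu_k\to2/g(u_0)^2-1$, where*
$$g(u)=\frac2\pi\int_0^\pi\frac{\sin^2\theta\,d\theta}{\sqrt{1+u+2\sqrt u\cos\theta}}.$$

The proof expresses $F_k$ through a Jucys–Murphy element. Three moments give the bounds, and a semicircle law of the kind found by Biane [9] gives the limit. At $k=d^2$ we have $g(1)=8/(3\pi)$, so the overhead tends to $9\pi^2/32-1\approx1.78$. Extrapolating the fixed-$d$ law would give $1.5$.

*Correlated memories.*—Now let any physical circuit, possibly adaptive, call $\mathcal E$ $k$ times before the input arrives. Its output replaces $\pi_{\mathcal E}^{\otimes k}$ in Eq. (1). Write $\nu_k^{\rm opt}$ for the infimum of the overhead over such circuits. Let $\ell_d$ be the first Dirichlet eigenvalue of the Laplacian on the simplex
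$$\mathsf O_d=\{x\in\mathbb R^d:x_1\ge\dots\ge x_d\ge0,\ \textstyle\sum_rx_r=1\}.$$

**Theorem 3.** *For every fixed $d\ge2$, $\ \lim_{k\to\infty}k^2(\nu_k^{\rm opt}-1)=2\ell_d/d$. Parallel calls attain the limit.*

*Achievability and converse.* The protocol combines the optimized PBT of Christandl *et al.* [10] with three-port exclusion. The converse needs the sharp constant of unitary estimation. Yoshida, Yoshida and Murao [11] identified it as $\ell_d/d$ for $d=2,3$, and we prove this for all $d$ by Fourier smoothing. For qubits, $\nu_k^{\rm opt}-1\sim2\pi^2/k^2$.

*Concluding remarks.*—With polynomially many Choi states, programming all channels costs exactly as much as programming unitaries. In large dimension the overhead is governed by $k/d^2$, and correlating the programs improves its convergence quadratically. We have not optimized $C_0$ or the exponent $7$. The smallest $k$ at which Eq. (3) holds remains open, as does the exact overhead below it.

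---

# Supplemental Material

Appendix A sets up notation and states the results we quote. Appendix B proves Eq. (4). Appendices C, D and E prove Theorems 1, 2 and 3.

## Appendix A: Notation and quoted results

The input is $S$, the output is $S'$, and port $i$ is the pair $A_iB_i$ holding one Choi state. We represent a map $\mathcal Q$ by its transposed Choi operator $C$, so that
$$\mathcal Q(X)=\big(\operatorname{Tr}_{SA^kB^k}[C(X\otimes I)]\big)^T.$$
It is a channel exactly when $C\ge0$ and $\operatorname{Tr}_{S'}C=I$. We write $[C]$ for the induced map $\rho\mapsto\mathcal Q(\rho\otimes\pi_{\mathcal E}^{\otimes k})$. Identities between induced maps are meant for all $\mathcal E$.

Let $\Phi_i$ be the maximally entangled projector on $SA_i$, and let $\Omega_i$ be $d$ times the one on $B_iS'$. Thus $\Omega_i$ represents keeping $B_i$. Let $\tau$ be the normalized trace. Define $\Delta(X)=\operatorname{Tr}(X)I/d$, and define $\mathcal N$ by $\Delta=d^{-2}\mathrm{id}+(1-d^{-2})\mathcal N$. Juxtaposed maps are composed.

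A bar denotes the average over conjugation by port permutations. For $X$ on $SA^k$, the operator $X^{(J)}$ is its normalized partial trace over the $A_i$ with $i\notin J$, padded with identities.

We use two rules.

**(R1)** Permuting ports leaves $[C]$ unchanged. So does taking the normalized partial trace over $A_i$, provided $C$ acts trivially on $B_i$. The latter holds because $\operatorname{Tr}_B\pi_{\mathcal E}=I/d$.

**(R2)** If $X$ on $SA^k$ commutes with every $U^*\otimes U^{\otimes k}$, then
$$[X/d]=\tau(X)\Delta,\qquad[X\Omega_i]=\tau(X\Phi_i)\,\mathcal E+\tau\big(X(I-\Phi_i)\big)\,\mathcal{EN}.$$
Indeed, $X^{(i)}$ is a combination of $\Phi_i$ and $I$, while $[\Phi_i\Omega_i]=\mathcal E/d^2$ and $[\Omega_i]=\mathcal E\Delta$.

We quote three facts.

**(Q1)** [10,12] The space $SA^k$ is the direct sum of the spaces $V_{\lambda-e_r}\otimes\mathsf S_\lambda$, over $\lambda\vdash k$ and $r\le d$ with $\lambda-e_r$ nonincreasing. Here $V$ and $\mathsf S$ denote irreducible representations of $U(d)$ and $S_k$. The operator $\Sigma=d\sum_i\Phi_i$ acts on this summand as $\lambda_r+d-r$.

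**(Q2)** [12] Let $\Pi_0$ project onto $\ker\Sigma$, and let $M_i=d\,\Sigma^{-1/2}\Phi_i\Sigma^{-1/2}$. Then $\sum_iM_i=I-\Pi_0$ and $\sum_i\tau(M_i\Phi_i)=F_k$. Inverses are always taken on the support.

**(Q3)** [7], in the fixed-memory form proved in [3]. A channel supplied with $k$ Choi states of a Haar-random unitary retrieves it with mean entanglement fidelity at most
$$d^{-2}\sum_\kappa\Big(\sum_{\lambda:\,\kappa=\lambda-e_r\text{ for some }r}\sqrt{p_\lambda}\Big)^2.$$
Here $\kappa$ runs over all the weights in (Q1), including those with $\kappa_d=-1$.

Put $f=\tau(\Pi_0)$, $\Theta=\operatorname{Tr}_S\Pi_0$ and $X_i=\sum_{j\ne i}(ij)^A$, where $(ij)^A$ swaps $A_i$ and $A_j$. The eigenvalues of $X_i$ are contents of boxes in the first $d$ rows, so $d+X_i\ge1$.

**Lemma S1 (Kernel of the PBT operator).** *We have*
$$\Pi_0=I-d\sum_i(d+X_i)^{-1}\Phi_i,\qquad\Theta=d-\sum_i(d+X_i)^{-1}.\tag{S1}$$
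*The operator $\Theta$ is a scalar on each $\lambda$-isotypic subspace of $A^k$. The scalar is at least $1$ if $\lambda_d=0$, and is zero otherwise. Moreover,*
$$\sum_{\lambda_d=0}p_\lambda=q_k,\qquad f\ge q_k/d,\qquad\Pi_0^{(J)}\le q_{k-|J|}.$$

*Proof.* The identity $d\Phi_j\Phi_i=(ij)^A\Phi_i$ for $j\ne i$ gives $\Sigma\Phi_i=(d+X_i)\Phi_i$. Since $\Sigma$ commutes with permutations, $\Sigma^{-1}\Phi_i=(d+X_i)^{-1}\Phi_i$. Summing over $i$ proves Eq. (S1).

By (Q1), the kernel consists of the summands with $r=d$ and $\lambda_d=0$. There $\Theta=m_{\lambda-e_d}/m_\lambda$, which is at least $1$ by Weyl's dimension formula.

Under the RSK correspondence, $p_\lambda$ is the law of the shape of a uniform word in $\{1,\dots,d\}^k$. The shape has $d$ rows exactly when the word contains the subsequence $d,d-1,\dots,1$. A greedy scan advances along this subsequence with probability $1/d$ per letter. This gives $q_k$, and then $f=\tau(\Theta)/d\ge q_k/d$.

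Finally, by the branching rule, $\Pi_0$ is dominated by the projector onto diagrams with fewer than $d$ rows on the $A_i$ with $i\notin J$. That projector has normalized trace $q_{k-|J|}$. ∎

## Appendix B: Two-sided bounds

We need a strict version of the exclusion measurement of Ref. [4]. The construction is a symmetric instance of three-state exclusion [13].

**Lemma S2 (Exclusion).** *For $k\ge3$ there is a channel $C_{\rm ex}$ with $[C_{\rm ex}]=\mathcal{EN}$. For $d\ge3$ it can be chosen so that*
$$C_{\rm ex}\ge\tfrac34H,\qquad H:=\frac1k\sum_i(I-\Phi_i)\Omega_i.$$

*Proof.* Theorem 1 of Ref. [4] gives a POVM $N_1,N_2,N_3$ on $SA_1A_2A_3$ with $N_i\Phi_i=0$. Twirl it over $U^*\otimes U^{\otimes3}$ and put $C_{\rm ex}=\overline{\sum_{i\le3}N_i\Omega_i}$. Then (R2) gives the first claim. For the second it suffices to arrange $N_i\ge\frac14(I-\Phi_i)$.

Let $v$ run over an orthonormal eigenbasis of the two-qudit swap. The three vectors $|\Phi\rangle_{SA_i}|v\rangle_{A_jA_l}$, with $(i,j,l)$ cyclic, have pairwise overlap $s=\pm1/d$. Different $v$ give mutually orthogonal triples. On the complement of all the triples, put $N_i=I/3$.

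For $d\ge3$ each triple spans three dimensions. In suitable coordinates it is $\Gamma^j(\sqrt a,\sqrt b,\sqrt b)$ for $j=1,2,3$, where
$$\Gamma=\operatorname{diag}(1,e^{2\pi\mathrm i/3},e^{-2\pi\mathrm i/3}),\qquad a=\tfrac{1+2s}3,\qquad b=\tfrac{1-s}3.$$
Let $\cos\theta=-\sqrt{a/(4b)}$ and $n_\pm=(1,e^{\pm\mathrm i\theta},e^{\mp\mathrm i\theta})$. Put
$$N_j=\tfrac16\Gamma^j(n_+n_+^\dagger+n_-n_-^\dagger)\Gamma^{-j}.$$
These operators sum to $I$, and $N_j$ annihilates the $j$th vector. Its other eigenvalues are $(1+2\cos^2\theta)/3$ and $2\sin^2\theta/3$. Both are at least $1/4$, because $s\le1/3$ gives $\cos^2\theta\le5/8$. ∎

**Proposition S3.** *For all $k$, programming the unitary channels requires overhead at least $2/\widehat F_k-1$. For $k\ge3$, $\nu_k\le2/F_k-1$.*

*Proof.* In (Q3), the weights with $\kappa_d\ge0$ contribute $F_k$. Each weight with $\kappa_d=-1$ comes from a single $\lambda$, which has $\lambda_d=0$. These contribute $q_k/d^2$ by Lemma S1. Now take the mean entanglement fidelity of Eq. (1) over unitary targets. The negative branch has nonnegative fidelity, so $1\le p_+\widehat F_k$. The overhead is $2p_+-1$.

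For the upper bound we follow Ref. [4]. The channel $\sum_i(M_i+\Pi_0/k)\Omega_i$ induces $F_k\mathcal E+(1-F_k)\mathcal{EN}$. Subtract $(1-F_k)C_{\rm ex}$ and divide by $F_k$. ∎

## Appendix C: The exact many-copy optimum

By Proposition S3, Theorem 1 follows once we find channels $C_\pm$ with
$$[C_+]=\widehat F_k\,\mathcal E+(1-\widehat F_k)[C_-].\tag{S2}$$
We use one estimate that is proved independently in Lemma S8:
$$1-\widehat F_k\ge\frac{(d^2-1)k(k-1)}{4(k+d^2-1)^3}.\tag{S3}$$

Let $P_{\rm s}$ project onto the symmetric subspace of the $k$ ports. Define
$$C_{\rm PBT}=\sum_iM_i\Omega_i,\qquad G_i=\Pi_0\Theta^{-1}(d+X_i)^{-1},\qquad L=\sum_iG_i\,(I/d-\Omega_i).$$
The three factors of $G_i$ commute, so $0\le G_i\le\Pi_0$. The operator $L$ is permutation invariant and supported in $\Pi_0$. It satisfies $\operatorname{Tr}_{S'}L=0$ and $\|L\|\le kd$.

**Lemma S4 (The inconclusive branch).** *The operator $\Pi_0/d+L$ is positive semidefinite on the range of $P_{\rm s}$, and*
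$$[C_{\rm PBT}+\Pi_0/d+L]=\widehat F_k\,\mathcal E+(1-\widehat F_k)\,\mathcal{EN}+q_k(\Delta-\mathcal E\Delta).\tag{S4}$$

*Proof.* Equation (S1) gives $\sum_iG_i=d\,\Pi_0\Theta^{-1}-\Pi_0$. Therefore
$$\Pi_0/d+L=\Pi_0\Theta^{-1}\Big(I-\sum_i(d+X_i)^{-1}\Omega_i\Big).\tag{S5}$$
We have $(ij)^AP_{\rm s}=(ij)^BP_{\rm s}$. So, by Eq. (S1) applied to $S'B^k$, the bracket times $P_{\rm s}$ equals $\Pi_0^BP_{\rm s}$, where $\Pi_0^B$ projects onto $\ker\sum_i\Omega_i$. The resulting operator $\Pi_0\Theta^{-1}\Pi_0^BP_{\rm s}$ is a product of commuting positive operators.

Next, $G_i\Phi_i=0$ and $\sum_i\tau(G_i)=q_k-f$. By (R2), the three terms on the left of Eq. (S4) induce, respectively,
$$F_k\mathcal E+(1-f-F_k)\mathcal{EN},\qquad f\Delta,\qquad(q_k-f)(\Delta-\mathcal{EN}).$$
Add them and use $\mathcal E\Delta=d^{-2}\mathcal E+(1-d^{-2})\mathcal{EN}$. ∎

**Proof of Theorem 1 for $d=2$.** Here $\Pi_0$ is supported on $\lambda=(k)$, where $d+X_i=k+1$. Also $\sum_i\Omega_i\le k+1$ by (Q1). So the operator in Eq. (S5) is positive everywhere, and $C_+=C_{\rm PBT}+\Pi_0/2+L$ is a channel.

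Let $\Pi'$ project onto the common kernel of $\Phi_1$ and $\Phi_2$, so that $\tau(\Pi')=1/2$. Put
$$C_2=\tfrac12\Pi'(\Omega_1+\Omega_2)+\tfrac12(I-\Pi')-\tfrac13(\Phi_1-\Phi_2)(\Omega_1-\Omega_2).$$
This is a channel, because $\|\Phi_1-\Phi_2\|=\sqrt3/2$ and $\|\Omega_1-\Omega_2\|=\sqrt3$. Since $\tau((\Phi_1-\Phi_2)\Phi_1)=3/16$, (R2) gives
$$[C_2]=\tfrac58\mathcal{EN}+\tfrac12\Delta-\tfrac18\mathcal E=\mathcal{EN}+\tfrac12(\Delta-\mathcal E\Delta).$$
Take $C_-=(1-t)C_{\rm ex}+tC_2$ with $t=2q_k/(1-\widehat F_k)$. Then Eq. (S4) becomes Eq. (S2).

It remains to check $t\le1$. Since $q_k=(k+1)/2^k$, Eq. (S3) reduces this to $8(k+1)(k+3)^3\le3k(k-1)2^k$. This holds at $k=10$, and the ratio of the right side to the left increases from there on. ∎

For the rest of this appendix, $d\ge3$ and $k\ge C_0d^7$ with $C_0$ sufficiently large. All constants implied by $O(\cdot)$ are absolute.

Let $P_{ab}$ project onto the antisymmetric subspace of ports $a$ and $b$, and let $T=\overline{P_{12}}$. This operator commutes with every permutation-invariant operator. Its kernel is the range of $P_{\rm s}$. Its other eigenvalues lie in $[1/(k-1),1]$, by the spectral gap of random transpositions [14].

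The first step uses a Chebyshev filter, as in the construction of approximate ground-space projectors [15].

**Lemma S5 (Filtering).** *There are $C_{\rm inc}\ge0$ with $\operatorname{Tr}_{S'}C_{\rm inc}=\Pi_0$, and a Hermitian $Z$ with $\operatorname{Tr}_{S'}Z=0$, such that*
$$[C_{\rm PBT}+C_{\rm inc}]=\widehat F_k\,\mathcal E+(1-\widehat F_k)\,\mathcal{EN}+[Z],\qquad Z\ge-e^{-k/(20d)}\,T.$$

*Proof.* Let $n=\lceil\sqrt k\ln k\rceil$, let $\mathrm{Ch}_n$ be the Chebyshev polynomial of degree $n$, and put
$$h(x)=\mathrm{Ch}_n\Big(\frac{k+1-2kx}{k-1}\Big)\Big/\mathrm{Ch}_n\Big(\frac{k+1}{k-1}\Big).$$
Then $h(0)=1$. The denominator is at least $\frac12e^{2n/\sqrt k}$, so $|h|\le2/k^2$ on $[1/k,1]$. All roots of $h$ lie in that interval, so its coefficients have absolute sum at most $(k+1)^n$.

Set $C_{\rm inc}=\Pi_0/d+h(T)L$. On the range of $P_{\rm s}$ it is positive by Lemma S4. On the complement, $h(T)L$ is supported in $\Pi_0$ and has norm at most $2d/k\le1/d$. Hence $C_{\rm inc}\ge0$.

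By Eq. (S4), we need $Z=Z_1+Z_2$ with $[Z_1]=[(h(T)-I)L]$ and $[Z_2]=q_k(\Delta-\mathcal E\Delta)$.

Expand $(h(T)-I)L$ into terms $P_{a_1b_1}\cdots P_{a_lb_l}\,G_i(I/d-\Omega_i)$ with $1\le l\le n$. Each term acts trivially on the $B$ registers outside $J=\{i,a_1,b_1,\dots,a_l,b_l\}$. Replace $G_i$ by $G_i^{(J)}$, which preserves the induced map by (R1). The new sum is permutation invariant, has zero trace over $S'$, and is annihilated by $P_{\rm s}$. Let $Z_1$ be its Hermitian part. This induces the same map, because that map preserves Hermiticity. By Lemma S1,
$$\|Z_1\|\le(k+1)^n\,kd\,q_{k-2n-1}.$$

Let $D^A$ and $D^B$ project onto the totally antisymmetric vectors of $A_1\cdots A_d$ and $B_1\cdots B_d$. Put
$$Z_2=q_k\,d^d\;\overline{D^A(I/d-\Omega_1)}.$$
It has zero trace over $S'$, induces the required map by (R2), and has norm at most $d^{d+1}q_k$. We have $D^AP_{\rm s}=D^BP_{\rm s}$ and $D^B\Omega_1D^B=D^B/d$, so $P_{\rm s}Z_2P_{\rm s}=0$. Since $Z_2$ commutes with $P_{\rm s}$, it too is annihilated by $P_{\rm s}$.

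Therefore $Z\ge-\|Z\|(I-P_{\rm s})\ge-k\|Z\|T$. The Chernoff bound gives $q_m\le e^{-m/(8d)}$ for $m\ge2d^2$, and $k-2n-1\ge k/2$. Hence
$$k\|Z\|\le\exp\Big(-\frac k{16d}+O(\sqrt k\ln^2k+d\ln d)\Big).$$
Since $d\le k^{1/7}$, this is at most $e^{-k/(20d)}$ for large $C_0$. ∎

The operator $C_{\rm ex}$ has a kernel outside the symmetric subspace, so we cannot simply add $Z$ to it. The next lemma shows that vectors in this kernel have little overlap with the $\Omega_i$. Write $\overline\Omega=\frac1k\sum_i\Omega_i$.

**Lemma S6 (Rigidity).** *On the range of $I-P_{\rm s}$,*
$$\overline\Omega\le k^{O(d)}H+5d^4/k.$$

*Proof.* All operators involved commute with the action $V^{\otimes k}\otimes V^*$ of $U(d)$ on $B^kS'$. It therefore suffices to test a unit highest-weight vector $\psi$ with $P_{\rm s}\psi=0$. Let $\beta$ be its weight, and let $\langle\cdot\rangle$ denote expectation in $\psi$.

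*Case 1: $\beta_d\le0$.* In every basis string occurring in $\psi$, at most one $B_i$ carries the letter $d$. On $SS'AB$ consider
$$O=(2d+1)(I-\Phi)\Omega+2d\,|d\rangle\langle d|_B-\Omega.$$
We first show that $O$ is nonnegative on product vectors across $SS':AB$. Identify the two factors with $d\times d$ matrices $K$ and $E$, with the rows of $E$ indexed by $B$. Write $KE=tI+Q$ with $Q$ traceless, and let $e$ be the last row of $E$. The expectation of $O$ is
$$2d\|Q\|_2^2+2d\|K\|_2^2\|e\|^2-d|t|^2.$$
Apply $KE$ to a unit vector annihilated by the first $d-1$ rows of $E$. This gives $|t|\le\|Q\|_2+\|K\|_2\|e\|$, so the expectation is nonnegative.

Let $\omega$ be the marginal of $\psi$ on $SS'A_iB_i$, averaged over $i$. The operator $k\omega+d^2\omega_{SS'}\otimes I_{AB}$ is separable [16]. To see this, take the canonical purification of the permutation average of $|\psi\rangle\langle\psi|$. Its doubled ports have dimension $d^4$ and lie in their symmetric subspace. Measure them with the coherent-state POVM $\propto|\varphi\rangle\langle\varphi|^{\otimes k}d\varphi$, prepare $\varphi$, and discard the purifying registers. The result is proportional to the stated operator.

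Since $\operatorname{Tr}_{AB}O\le4d^2$, we get $\operatorname{Tr}(\omega O)\ge-4d^4/k$. The letter $d$ has probability at most $1/k$ in $\omega_B$. Thus
$$\langle\overline\Omega\rangle\le(2d+1)\langle H\rangle+(2d+4d^4)/k.$$

*Case 2: $\beta_d\ge1$.* Put $r^2=k\langle H\rangle$. This number is the same for $\sigma\psi$, for every port permutation $\sigma$. Let $|\!\det\rangle$ be the unit antisymmetric vector of $d$ qudits. For $1\le i\le d+1$ define
$$a_i=(-1)^i|\Phi\rangle_{SA_i}|\!\det\rangle_{A_{\{1,\dots,d+1\}\setminus i}},$$
and define $b_i$ in the same way on $S'B_1\cdots B_{d+1}$. There is no antisymmetric vector of $d+1$ qudits, so $\sum_ia_i=0$ and $\sum_ib_i=0$. Define a vector on the remaining ports by
$$w(\psi)=\frac1{d+1}\sum_i\langle a_i\otimes b_i|\psi\rangle.$$
A permutation $\sigma$ of the first $d+1$ ports sends $a_i$ to $\operatorname{sgn}(\sigma)a_{\sigma(i)}$, and likewise for $b_i$. Hence $w(\sigma\psi)=w(\psi)$ for such $\sigma$.

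We claim that
$$\big\|\langle b_i|\psi\rangle-a_i\otimes w(\psi)\big\|\le2dr.\tag{S6}$$
Let $v_i=\Phi_i\langle b_i|\psi\rangle$. Then $\sum_i\|\langle b_i|\psi\rangle-v_i\|^2\le r^2$. Because $\sum_ib_i=0$, this gives $\|\sum_iv_i\|\le\sqrt{d+1}\,r$.

Consider the summation map from $\bigoplus_{i\le d+1}\operatorname{ran}\Phi_i$ to $SA^{d+1}$. By (Q1), its nonzero singular values are at least $d^{-1/2}$. Its domain is the sum of the spaces $V_\alpha\otimes\mathsf S_{\alpha+\square}$ over $\alpha\vdash d$ and all added boxes. By (Q1) again, the only summand missing from its range is the one-dimensional one with $\alpha+\square=(1^{d+1})$. So its kernel is spanned by $(a_i)_i$.

The projection of $(v_i)_i$ onto this kernel is $(a_i\otimes w(\psi))_i$. Hence $\sum_i\|v_i-a_i\otimes w(\psi)\|^2\le d(d+1)r^2$, and Eq. (S6) follows. The same argument applies to every $\sigma\psi$.

Now fix a port $m>d+1$. Cramer's rule on $B_1,\dots,B_d,B_m$ reads $\langle b_{d+1}|=\sum_{j\le d}\langle b_{d+1}|(jm)^B$. Write $(jm)^B=(jm)^A(jm)$, where $(jm)$ swaps whole ports. Then Eq. (S6) gives
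$$\Big\|a_{d+1}\otimes w(\psi)-\sum_{j\le d}(jm)^A\,a_{d+1}\otimes w\big((jm)\psi\big)\Big\|\le2d(d+1)r.$$
Project onto the basis strings in which $A_1,\dots,A_d$ carry distinct letters and $A_m$ repeats the letter of $A_1$. This projection kills the terms with $j\ne1$ and absorbs $(1m)^A$. It multiplies the norm of any vector $a_{d+1}\otimes w$ by $d^{-1/2}$. Therefore
$$\|w(\psi)-w((1m)\psi)\|=O(d^3r).$$

Every permutation is a product of at most $3k$ transpositions involving port $1$. Thus $\|w(\psi)-w(\sigma\psi)\|=O(kd^3r)$ for all $\sigma\in S_k$. The average of $\sigma\psi$ is $P_{\rm s}\psi=0$, so $\|w(\psi)\|=O(kd^3r)$. By Eq. (S6), the same bound holds for $\|\langle b_{d+1}|\psi\rangle\|$.

After relabeling ports, this says
$$\langle\Omega_iD_J^B\rangle=O(k^3d^7)\langle H\rangle$$
for every set $J$ of $d$ ports with $i\notin J$. Here $D_J^B$ is the antisymmetric projector on $B_J$.

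The vector $\Omega_i\psi$ lies in the $\beta$-isotypic subspace of the $k-1$ registers $B_j$ with $j\ne i$. On that subspace $\sum_JD_J^B$ is a scalar. The scalar is at least $1$, because $\beta$ has $d$ rows and so each projector $D_J^B$ is nonzero there. Summing over the at most $k^d$ sets $J$ gives $\langle\Omega_i\rangle\le k^{O(d)}\langle H\rangle$. ∎

We now add a rare swap test to the positive branch and discard the PBT output whenever the test fails. Unitary programs always pass it. The change is proportional to
$$R=P_{12}\sum_iM_i(I/d-\Omega_i)P_{12}.$$

**Lemma S7 (Slack).** *There are a Hermitian $\widetilde R$ and a number $1\le\Lambda\le k^{O(d)}$ such that*
$$[\widetilde R]=[R],\qquad\operatorname{Tr}_{S'}\widetilde R=0,\qquad\widetilde R\ge\frac T{4d}-\Lambda H.$$

*Proof.* A positive operator is at most $d^2$ times its normalized partial trace over one qudit, since that trace is an average over the $d^2$ Weyl conjugations. The $k-1$ operators $M_i^{(2)}$ with $i\ne2$ are equal and sum to at most $I$. Hence $M_1^{(12)}\le d^2/(k-1)$, and likewise for $M_2^{(12)}$.

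Put $W=(k-2)M_3^{(123)}$ and $W_0=W^{(12)}=(I-\Pi_0-M_1-M_2)^{(12)}$. The preceding bound and Lemma S1 give $\frac12\le W_0\le1$. Consequently $0\le W\le d^2$.

Consider the map
$$\mathcal L(Y)=\sum_{a=4}^{10}(I-\Phi_a)Y(I-\Phi_a).$$
By (Q1), $\|\sum_{a=4}^{10}\Phi_a\|=(d+6)/d\le3$. So $\operatorname{Tr}[Y^\dagger\mathcal L(Y)]\ge(7-2\cdot3)\|Y\|_2^2$, and $\mathcal L$ is invertible. On $SA_1\cdots A_{10}$ let $Y=\mathcal L^{-1}(W-W_0)$. It is Hermitian, and $\|Y\|\le\|W-W_0\|_2\le d^8$. Since $\mathcal L$ commutes with the trace over $A_3$, we have $\operatorname{Tr}_{A_3}Y=0$.

Let $\widetilde R$ be the permutation average of
$$P_{12}\Big(\sum_{i=1,2}M_i^{(12)}(I/d-\Omega_i)+\frac{W_0}d-W\Omega_3+\sum_{a=4}^{10}(I-\Phi_a)Y(I-\Phi_a)\Omega_a\Big)P_{12}.$$
Its trace over $S'$ vanishes by the choice of $Y$. By (R1), the last sum induces the zero map and the other terms induce $[R]$.

We have $\overline{P_{12}\Omega_3}\le\frac k{k-2}T\overline\Omega$. Bounding the terms one by one therefore gives
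$$\widetilde R\ge\Big(\frac1{2d}-\frac{2d^3}{k-1}\Big)T-\frac{kd^2}{k-2}\,T\overline\Omega-7d^8H.$$
The operator $T$ commutes with $H$ and $\overline\Omega$, vanishes on the range of $P_{\rm s}$, and satisfies $0\le T\le I$. So Lemma S6 yields $T\overline\Omega\le k^{O(d)}H+(5d^4/k)T$. The coefficient of $T$ is then at least
$$\frac1{2d}-\frac{2d^3}{k-1}-\frac{5d^6}{k-2}\ge\frac1{4d}.\qquad∎$$

**Proof of Theorem 1 for $d\ge3$.** Let $\epsilon=3(1-\widehat F_k)/(4\Lambda)\le1$, and define
$$C_+=C_{\rm PBT}+\epsilon R+C_{\rm inc},\qquad C_-=C_{\rm ex}+\frac{\epsilon\widetilde R+Z}{1-\widehat F_k}.$$
Both are trace preserving, and Lemmas S2, S5 and S7 give Eq. (S2).

Since $P_{12}$ commutes with $C_{\rm PBT}$ and $\Pi_0$,
$$C_+=(I-\epsilon P_{12})C_{\rm PBT}+\frac\epsilon dP_{12}(I-\Pi_0)+C_{\rm inc}\ge0.$$
For $C_-$, the multiples of $H$ in Lemmas S2 and S7 cancel by the choice of $\epsilon$. This leaves
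$$(1-\widehat F_k)\,C_-\ge\Big(\frac\epsilon{4d}-e^{-k/(20d)}\Big)T.$$
Equation (S3) gives $\epsilon/(4d)\ge e^{-O(d\ln k)}$. As $d\le k^{1/7}$, the bracket is positive for large $C_0$. Hence both $C_\pm$ are channels. ∎

## Appendix D: Estimates uniform in the dimension

On $k$ maximally mixed qudits, measure the diagram $\alpha$ of the first $k-1$ and the diagram $\lambda$ of all $k$. Then $\Pr[\alpha]=p_\alpha$ and $\Pr[\lambda|\alpha]=m_\lambda/(d\,m_\alpha)$. The operator $X_k$ takes the value $c$, the content of the added box. Put $y=d(d+c)/k$.

The hook-content formula gives $m_\lambda/m_\alpha=(d+c)d_\lambda/(kd_\alpha)$. Hence $p_\lambda/p_\alpha=d^2\Pr[\lambda|\alpha]^2/y$, and
$$F_k=\mathbb E\big(\mathbb E[y^{-1/2}|\alpha]\big)^2,\qquad\mathbb E[y^{-1}|\alpha]=\sum_\lambda\frac{d_\lambda}{d^2d_\alpha}\le\frac k{d^2},\qquad\mathbb E\,y^{-1}=1-f.\tag{S7}$$
The inequality is the branching rule, and the last identity is the normalized trace of Eq. (S1).

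As an operator, $y=\mu+\frac dk\sum_{j<k}s_j$, where $\mu=1+u$ and $s_j=(jk)-1/d$. Both partial traces of $s_j$ vanish. So a product in which some index $j$ occurs only once has zero trace. It follows that
$$\mathbb E[y|\alpha]=\mu,\qquad v:=\mathbb E(y-\mu)^2=u(1-1/k),\qquad\mathbb E(y-\mu)^3=-2v/k.\tag{S8}$$

The second bound below refines the estimate $F_k\ge1/\mu$ of Ref. [17].

**Lemma S8.** *For $k,d\ge2$,*
$$1-\widehat F_k\ge\frac v{4\mu^3},\qquad F_k\ge\frac1\mu\Big(1+\frac{3v}{4\mu^2}\Big).$$

*Proof.* By Eq. (S7), $1-F_k=f+\mathbb E\operatorname{Var}(y^{-1/2}|\alpha)$. Since $\mathbb E[y|\alpha]=\mu$, the Cauchy–Schwarz inequality gives
$$v\,\mathbb E\operatorname{Var}(y^{-1/2}|\alpha)\ge\big(\mathbb E[(y-\mu)(y^{-1/2}-\mu^{-1/2})]\big)^2=\big(\mathbb E[(y-\mu)^2\phi(y)]\big)^2,$$
where $\phi(y)=[\sqrt{y\mu}\,(\sqrt y+\sqrt\mu)]^{-1}$ is convex and decreasing. Under the probability weight $(y-\mu)^2/v$, the mean of $y$ is $\mu-2/k$. Jensen's inequality then gives $\mathbb E[(y-\mu)^2\phi(y)]\ge v\phi(\mu)=v/(2\mu^{3/2})$. The first bound follows because $f\ge q_k/d^2$.

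For the second, note that $F_k\ge(\mathbb E\,y^{-1/2})^2$. The function $y^{-1/2}$ lies above its cubic Taylor polynomial at $\mu$. By Eq. (S8), the cubic term has nonnegative mean. So $\mathbb E\,y^{-1/2}\ge\mu^{-1/2}(1+3v/(8\mu^2))$. ∎

**Proof of Theorem 2.** We use Eq. (4), Lemma S8 and $1/k\le u/3$. From below,
$$\nu_k-1\ge2(1-\widehat F_k)\ge\frac u2\Big(1-\frac1k-3u\Big)\ge\frac u2-\frac53u^2.$$
From above, put $z=3v/(4\mu^2)$. Then $0\le z\le u$ and $z\ge\frac34u(1-\frac73u)$, so
$$\nu_k-1\le\frac{2(u-z)}{1+z}\le\min\Big\{2u,\ \frac u2+\frac72u^2\Big\}.$$
Equation (S7) also gives $F_k\le k/d^2$, and hence $\widehat F_k\le(k+1)/d^2$. This proves the stated inequalities.

For the limit we use the moment method behind quantum central limit theorems [9,18]. Let $\xi=k^{-1/2}\sum_js_j$ and fix $n$. The random variable $\mathbb E[\xi^n|\alpha]$ is the eigenvalue on $\alpha$ of the normalized partial trace of $\xi^n$ over the last qudit. Its first two moments are therefore $\tau(\xi^n)$ and $\tau(\xi^n\xi'^n)$, where $\xi'$ is built from a second copy of that qudit.

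Write $s_j=\sum_\gamma t_\gamma\otimes t_\gamma$ in an orthonormal basis of traceless Hermitian matrices, and expand both moments in the indices $j$. Terms in which an index occurs once vanish. Of the others, those that are not pairings sum to $O_n(k^{-1/2})$ uniformly in $d$, because $\|s_j\|\le2$.

Up to a factor $1+O_n(1/k)$, the pairings reproduce Wick's formula for $\mathbb E\,\tau(G^n)$ and $\mathbb E\,\tau(G^n)^2$. Here $G=d^{-1/2}\sum_\gamma g_\gamma t_\gamma$, with independent standard normal $g_\gamma$, is a traceless GUE matrix. By Wigner's theorem, $\mathbb E[\xi^n|\alpha]$ converges in $L^2$ to the $n$th semicircle moment.

So the conditional law of $y$ converges weakly, in probability, to that of $1+u_0+2\sqrt{u_0}\cos\theta$, where $\theta$ has density $\frac2\pi\sin^2\theta$. The uniform bound on $\mathbb E[y^{-1}|\alpha]$ in Eq. (S7) makes $y^{-1/2}$ uniformly integrable and its conditional mean bounded. Hence $F_k\to g(u_0)^2$. Since $0\le\widehat F_k-F_k\le d^{-2}$, Eq. (4) completes the proof. ∎

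## Appendix E: Correlated memories

The best mean fidelity for storing and retrieving a unitary with $k$ calls, adaptive calls included, is [7,19]
$$F_k^{\rm est}=\max_{\|v\|=1}\frac1{d^2}\sum_{\mu\vdash k+1}\Big(\sum_{\lambda=\mu-\square}v_\lambda\Big)^2,\tag{S9}$$
where $v$ is real and all diagrams have at most $d$ rows. In this appendix, constants may depend on $d$.

**Lemma S9.** *For every $d\ge2$, $\ \liminf_{k\to\infty}k^2(1-F_k^{\rm est})\ge\ell_d/d$.*

*Proof.* The integer vectors with coordinate sum $k$ form a translate of a lattice in $\mathsf H=\{x:\sum_rx_r=0\}$. Normalize volume so that a cell has volume one. The reciprocal lattice is $\mathsf L=\{\theta\in\mathsf H:\theta_r-\theta_s\in2\pi\mathbb Z\ \text{for all }r,s\}$.

Extend an optimal $v$ by zero. Summing over all integer vectors $\mu$ in Eq. (S9) can only increase the value. Parseval's identity on the torus $\mathsf H/\mathsf L$, with its probability measure, then gives
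$$1-F_k^{\rm est}\ge\varepsilon:=\int|\hat v|^2\,\omega,\qquad\omega(\theta)=1-\Big|\frac1d\sum_re^{\mathrm i\theta_r}\Big|^2.$$
The function $\omega$ is periodic and vanishes exactly on $\mathsf L$. Near zero, $\omega(\theta)=|\theta|^2/d+O(|\theta|^4)$.

Let $\chi$ be the indicator of a cell. Its Fourier transform is Lipschitz, vanishes on $\mathsf L\setminus\{0\}$, and satisfies $\sum_{\gamma\in\mathsf L}|\hat\chi(\theta+\gamma)|^2=1$. Hence, for some constant $c$,
$$|\theta|^2|\hat\chi(\theta)|^2\le(1+c|\theta|^2)\,d\cdot\omega(\theta)\qquad\text{for all }\theta\in\mathsf H.$$
Near zero this follows from $|\hat\chi|\le1$. Away from zero it follows from $|\hat\chi|^2=O(\omega)$.

Choose a smooth, compactly supported probability density $b$ with $|\hat b(\theta)|^2\le(1+c|\theta|^2)^{-1}$. Any smooth bump has this property after sufficient dilation. Put
$$\varphi=\chi*\chi*b,\qquad\Psi(x)=\sum_\lambda v_\lambda\varphi(x-\lambda).$$
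Plancherel's theorem gives
$$\|\nabla\Psi\|^2=\int|\hat v|^2\sum_{\gamma\in\mathsf L}|\theta+\gamma|^2|\hat\varphi(\theta+\gamma)|^2\le d\varepsilon,$$
$$\|\Psi\|^2=\int|\hat v|^2\sum_{\gamma\in\mathsf L}|\hat\varphi(\theta+\gamma)|^2\ge1-c'\varepsilon.$$
For the second line, keep only the shortest vector $\theta+\gamma$. It satisfies $|\hat\varphi(\theta+\gamma)|^2\ge1-O(|\theta+\gamma|^2)\ge1-c'\omega(\theta)$.

The smooth function $\Psi$ is supported within a bounded distance of $k\mathsf O_d$, and so inside a translate of $(k+c'')\mathsf O_d$. The Rayleigh principle gives
$$\frac{\ell_d}{(k+c'')^2}\,(1-c'\varepsilon)\le d\varepsilon,$$
which proves the lemma. ∎

**Proof of Theorem 3.** The storage circuit followed by $\mathcal Q_+$ is a physical storage-and-retrieval scheme. The argument of Proposition S3 therefore gives $\nu_k^{\rm opt}\ge2/F_k^{\rm est}-1$. Lemma S9 supplies the lower limit.

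Theorem 1.4 of Ref. [10], together with the symmetrization proved there, gives covariant $N$-port protocols with fidelity $F\ge1-\ell_d/(dN^2)-o(N^{-2})$. Take $N=k-3$ and apply $\mathcal E$ to each receiving port. Teleporting through this memory implements $F\mathcal E+(1-F)\mathcal{EN}$.

Use the three remaining calls to prepare Choi states, from which Lemma S2 implements $\mathcal{EN}$. Subtracting and dividing by $F$ recovers $\mathcal E$ exactly. The overhead is
$$2/F-1\le1+\frac{2\ell_d}{dk^2}+o(k^{-2}).\qquad∎$$
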